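\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\Gamma}
\newcommand{\F}{\mathrm{F}}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\deff}{def}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Volume gradients and torsion for residually free groups]{Volume gradients and torsion along Farber sequences in residually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
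\keywords{volume gradient, homology growth, torsion growth, residually free groups}

\begin{abstract}
Let $G$ be a residually free group of type $\FP_m$, with $m\ge2$. We calculate its volume gradients, its homology gradients over all fields and its torsion gradients, in every dimension $j\le m$ and along every Farber sequence. The volume and homology gradients coincide and depend on neither the field nor the sequence; the torsion gradients vanish. This answers questions of Bridson and Kochloukova, who calculated the homology gradients along one specially constructed chain.

More generally, if a group of type $\F_m$ has $m+1$ commuting infinite normal subgroups, then its volume gradients vanish up to dimension $m$. We also construct a finitely generated residually free group whose first torsion gradient is infinite.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the size of the classifying spaces and homology groups of finite-index subgroups $B_n$ in a fixed infinite group $G$, measured against the index $[G:B_n]$. The groups of principal interest are residually free. We work with \emph{Farber sequences}: for each $g\neq1$ in $G$, the proportion of the points of $B_n\backslash G$ fixed by $g$ tends to $0$. The subgroups need not be normal or nested. Every \emph{exhausting normal chain}, meaning a descending chain of finite-index normal subgroups with trivial intersection, is a Farber sequence.

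For a group $B$ of type $\F_j$, let $\vol_j(B)$ be the least number of $j$-cells in a $K(B,1)$ with finite $j$-skeleton. Thus $\vol_1(B)$ is the minimal number of generators $d(B)$, and $\dim H_j(B,K)\le\vol_j(B)$ for every field $K$. The deficiency $\deff(B)$ is the minimum of $|R|-|X|$ over finite presentations $\langle X\mid R\rangle$ of $B$. Homology is integral when no coefficients are shown.

L\"uck's approximation theorem \cite{Lu} governs the growth of rational homology along exhausting normal chains. It does not apply to homology in positive characteristic, to $\vol_j$, or to torsion. Bridson and Kochloukova \cite[Theorem E]{BK} proved that a residually free group of type $\FP_m$, $m\geq 2$, has \emph{some} exhausting normal chain along which $\dim H_j(B_n,K)/[G:B_n]$ converges, for $j\le m$, to
\[
\lambda_j(G)=\begin{cases}(-1)^\rho\chi(G)&\text{if $G$ is of type $\FP_\infty$ and $j=\rho$,}\\ 0&\text{otherwise.}\end{cases}
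\]
Here $\rho$ is the greatest number of non-abelian free groups whose direct product embeds in $G$. They left open whether, in positive characteristic, the limit exists for every chain and is independent of the chain. They also asked for the corresponding theorem about volumes. Our main result settles these questions and deals with torsion as well.

\begin{thmA}\label{A}
Let $G$ be a non-trivial residually free group of type $\FP_m$, $m\ge1$. For every Farber sequence $(B_n)$ in $G$, every field $K$ and all $0\le j\le m$:
\begin{enumerate}
\item $\vol_j(B_n)/[G:B_n]\to\lambda_j(G)$;
\item $\dim H_j(B_n,K)/[G:B_n]\to\lambda_j(G)$;
\item if $m\ge2$, then $\log|\tors H_j(B_n)|/[G:B_n]\to0$.
\end{enumerate}
\end{thmA}

The range $j\le m$ cannot be enlarged. The Stallings--Bieri group in a product of $m+1$ free groups is of type $\F_m$ and has infinite-dimensional $H_{m+1}(-,\Q)$ \cite{Bi}; by transfer, so do all of its subgroups of finite index.

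In \cite[Theorem G]{BK} the deficiency gradient is calculated along a special chain for groups of type $\FP_3$, and the authors predict that finite presentability is sufficient. This is true, and for all Farber sequences.

\begin{corA}\label{B}
Let $(B_n)$ be a Farber sequence in a non-trivial finitely presented residually free group $G$. Then $\deff(B_n)/[G:B_n]$ tends to $\chi(G)$ if $G$ has finite index in a product of at most two limit groups, and to $0$ otherwise.
\end{corA}

The volume problem was linked in \cite{BK} to the Virtual Surjection Conjecture, since proved by Cohen and Shusterman \cite{CS}. We do not need their theorem, because the vanishing of volume gradients has a much more general cause.

\begin{thmA}\label{C}
Let $G$ be a group of type $\F_m$, $m\ge 1$, that has $k\ge1$ pairwise commuting infinite normal subgroups. For every Farber sequence $(B_n)$ in $G$ and all $j<k$,
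\[
\frac{\vol_j(B_n)}{[G:B_n]}\to0\ \text{ if } j\le m,\qquad\quad
\frac{\log|\tors H_j(B_n)|}{[G:B_n]}\to0\ \text{ if } j\le m-1 .
\]
\end{thmA}

No finiteness condition is placed on the normal subgroups or on their quotients. This matters because in a residually free group these subgroups are often infinitely generated.

Theorem \ref{C} does not reach torsion in dimension $m$, where there may be no finite $(m+1)$-skeleton to work with. For that case we prove an estimate that holds for all subgroups of finite index.

\begin{thmA}\label{D}
Let $N_1,\dots,N_k$ be normal subgroups of $G$ that generate their direct product, and let $0\le m<k$. For $J\subseteq\{1,\dots,k\}$ put $N^J=\prod_{i\notin J}N_i$, and suppose that $G/N^J$ is of type $\FP_\infty$ whenever $|J|\le m$. Then there is a constant $c$ such that, for every subgroup $B$ of finite index and every $j\le m$, the group $H_j(B)$ is finitely generated and
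\[
d(H_j(B))+\log|\tors H_j(B)|\le c\,[G:B]\,\frac{(1+\log M)^{2m+1}}{M},
\]
where $M=\min_{|J|\le m}[N^J:B\cap N^J]$.
\end{thmA}

This applies to the subdirect products of \cite[Theorem F]{BK}, with the $N_i$ taken to be the free normal subgroups there. When these are non-trivial, it yields the conclusion of that theorem for every Farber sequence and without the slowness hypothesis.

Our last result shows that the condition $m\ge2$ in Theorem \ref{A}(3) is necessary. It also shows that $m-1$ cannot in general be replaced by $m$ in Theorem \ref{C}.

\begin{thmA}\label{E}
There is a finitely generated subgroup $G$ of a direct product of two free groups, with an exhausting normal chain $(B_n)$, such that
\[
\log|\tors H_1(B_n)|/[G:B_n]\to\infty.
\]
\end{thmA}

Several special cases and relatives of these results are known. Kochloukova and Lopez de Gamiz Zearra \cite{KL} carried the calculations of \cite{BK} over to groups that are residually Droms right-angled Artin groups. Homology gradients over all fields and along all exhausting normal chains were found for right-angled Artin groups by Avramidi, Okun and Schreve \cite{AOS}, and for Artin kernels by Fisher, Hughes and Leary \cite{FHL}. For Farber chains, the case $j=1$ of Theorem \ref{A}(1) is accessible through the theory of cost \cite{Ga,AN}. Nikolov, Shemtov and Shusterman \cite{NSS} proved the vanishing of the rank gradient for a direct product of two infinite finitely generated groups, and of the first torsion gradient when the factors are finitely presented. Solvable groups with the behaviour in Theorem \ref{E} were constructed by Kar, Kropholler and Nikolov \cite{KKN}.

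The closest earlier method is the effective rebuilding of Ab\'ert, Bergeron, Fr\k{a}czyk and Gaboriau \cite{ABFG}; see also \cite{OS,LLMSU}. The $\FP_\infty$ case of Theorem \ref{A} is a short step from that work, and Proposition \ref{p:cover} is a version of its rebuilding of circles. The combination theorems of \cite{ABFG}, however, require finiteness properties of stabilisers. To avoid this requirement we first build an infinite classifying space from circles and cells, and only afterwards pass to a finite part of it. This occupies Sections \ref{s:round} to \ref{s:C}. Theorem \ref{D} is proved by a separate argument in Section \ref{s:D}, where the homology of finite groups plays the role that Schur multipliers play in \cite{NSS}. The last two sections contain the proofs of Theorems \ref{A} and \ref{E}.

\section{Residually free groups and Farber sequences}\label{s:rf}

We collect here the structure theory that will be used. A \emph{limit group} is a finitely generated fully residually free group.

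\subsection{Splittings and subdirect products}

The first statement follows from work of Sela and of Kharlampovich and Myasnikov; see \cite[\S2.1]{BK}. The closed surface groups listed there as further building blocks have Euler characteristic at most $-2$, so they are HNN extensions of free groups over $\Z$.

\begin{theorem}\label{t:hier}
Every limit group lies in the smallest class that contains the finitely generated free abelian groups and is closed under amalgamated products and HNN extensions over trivial or infinite cyclic groups.
\end{theorem}

\begin{theorem}[\cite{BMR,BHMS,Ko}]\label{t:struct}
A finitely generated residually free group $G$ is a subdirect product in a group $\G=\G_0\times\G_1\times\dots\times\G_k$, where $\G_0$ is free abelian of finite rank, $G\cap\G_0$ has finite index in $\G_0$, and for $i\ge1$ the group $\G_i$ is a non-abelian limit group with $N_i:=G\cap\G_i\neq1$. Moreover:
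\begin{enumerate}
\item if $G$ is of type $\FP_2$, then it is finitely presented and each $\G_i/N_i$ is virtually nilpotent;
\item if $G$ is of type $\FP_s$ with $2\le s\le k$, then its projection to the product of any $s$ of the groups $\G_1,\dots,\G_k$ has finite index.
\end{enumerate}
\end{theorem}

Part (2) is Kochloukova's theorem \cite{Ko}, applied to $G/(G\cap\G_0)$, which inherits type $\FP_s$. By (1), a residually free group of type $\FP_m$ is of type $\F_m$.

\begin{lemma}\label{l:dich}
Let $G<\G$ be as above, with $G\ne 1$ of type $\FP_m$, $m\ge1$. Then either
\begin{enumerate}
\item[(a)] $[\G:G]<\infty$, $\lambda_k(G)=(-1)^k\chi(G)$ and $\lambda_j(G)=0$ for $j\neq k$; or
\item[(b)] $k>m$ and $\lambda_j(G)=0$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k\le m$, then the image of $G$ in $\G_1\times\dots\times\G_k$ has finite index, by Theorem \ref{t:struct}(2) or, when $k\le1$, by subdirectness. Hence $[\G:G]<\infty$. So if the index is infinite, then $k>m$ and $G$ is not of type $\FP_\infty$, which gives (b).

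Suppose that the index is finite, so that $G$ has a finite classifying space. If $\G_0\ne1$, then $\chi(G)=0$ and (a) holds. Otherwise we must check that $\rho=k$. Clearly $\rho\ge k$. Conversely, a non-abelian free subgroup of $G$ has non-abelian image in some $\G_i$. Two commuting subgroups cannot both do so for the same $i$, since non-trivial elements of a limit group have abelian centralisers.
\end{proof}

\subsection{Counting orbits}

\begin{lemma}\label{l:farber}
Let $(B_n)$ be a Farber sequence in $G$ and let $d_n=[G:B_n]$.
\begin{enumerate}
\item An element $g$ of order greater than $T$ has at most $d_n/T+o(d_n)$ cycles on $B_n\backslash G$.
\item If $N\triangleleft G$ is infinite, then $[N:B_n\cap N]\to\infty$.
\item If $G$ has finite index in $\G$, then $(B_n)$ is a Farber sequence in $\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A point in a cycle of length at most $T$ is fixed by one of the non-trivial elements $g,\dots,g^T$.

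(2) All $N$-orbits have size $[N:B_n\cap N]$. Given distinct $g_1,\dots,g_T\in N$, for large $n$ some point is moved by every $g_ag_b^{-1}$ with $a\ne b$. Its orbit has at least $T$ points.

(3) Let $t$ run over representatives for $G\backslash\G$, and let $g\in G$. An element $\gamma$ fixes $B_ngt$ exactly when $t\gamma t^{-1}$ lies in $G$ and fixes $B_ng$.
\end{proof}

\section{Round complexes and cellular volume}\label{s:round}

A finite connected cover of a circle needs only two cells, whatever its degree. We exploit this by building spaces from the cellular analogue of Asimov's round handles \cite{As}. Products of complexes carry the CW topology.

\begin{definition}
A \emph{round complex} is a CW complex with a well-ordered exhaustive filtration by subcomplexes, starting at $\emptyset$ and continuous at limit ordinals, in which each successor term is obtained by attaching one \emph{piece}. A piece is either
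\begin{itemize}
\item a single cell, called a \emph{plain cell}; or
\item a copy of $S^1\times D^p$, $p\ge0$, attached along $S^1\times\partial D^p$, called a \emph{round cell of index $p$}.
\end{itemize}
A round cell contributes the two open cells $\{*\}\times\mathring D^p$ and $(S^1\smallsetminus\{*\})\times\mathring D^p$. Its \emph{core} is the loop $S^1\times\{0\}$.
\end{definition}

By transfinite induction, each piece lies in a subcomplex that is a finite union of pieces. Hence every compact connected subset lies in a finite connected round subcomplex.

\subsection{Covers of round complexes}

For an integer matrix $A$, let $\|A\|$ be the largest $\ell^1$-norm of a column; this norm is submultiplicative. The order of $\tors\coker A$ divides every minor of size $\rk A$. This gives Gabber's estimate
\begin{equation}\label{gabber}
|\tors\coker A|\le\max(1,\|A\|)^{\rk A}.
\end{equation}
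For a complex of free abelian groups, $\tors H_j=\tors\coker\partial_{j+1}$.

\begin{prop}\label{p:cover}
Let $Z$ be a finite connected round complex with $p_j$ plain $j$-cells. Let $Z'\to Z$ be a cover of finite degree $d$, and let $\nu$ be the total number of circles in $Z'$ lying over the cores.
\begin{enumerate}
\item $Z'$ is homotopy equivalent to a finite complex whose number of $j$-cells lies between $p_jd$ and $p_jd+\nu$, for every $j$.
\item If $p_j=0$ or $p_{j+1}=0$, then for every integer $T\ge2$,
\[
\log|\tors H_j(Z')|\le c\,(\nu+d/T)\log T,
\]
where $c$ depends only on $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
The space $Z'$ is built from $d$ copies of each plain cell and one copy of $S^1\times D^p$, for the appropriate $p$, for each of the $\nu$ circles. Attaching $S^1\times D^p$ amounts to attaching a $p$-cell and a $(p+1)$-cell. Making the attaching maps cellular, one after another, proves (1).

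For (2), let $h$ be the number of round cells of $Z$. The boundary matrices of all covers of $Z$ have norm at most some $\kappa\ge1$ determined by the universal cover. Above a round cell of index $p$ there are $p$-cells $v_x$ and $(p+1)$-cells $e_x$, where $x$ runs over a set of size $d$ that is permuted by the monodromy $z$ of the core. Modulo the cells above earlier pieces,
\[
\partial e_x=\pm(v_{xz}-v_x).
\]
In each $z$-cycle of length $\ell$, mark $\lceil\ell/T\rceil$ points so that consecutive marks are at most $T$ steps apart. The total number $\mu$ of marks, over all round cells, is at most $\nu+hd/T$. Pair $e_x$ with $v_x$ whenever $x$ is unmarked, and let $u_j$ be the number of pairs of dimensions $(j+1,j)$.

Let $U$ be the $u_j\times u_j$ submatrix of $\partial_{j+1}$ indexed by these pairs. It is block triangular, with at most $h$ diagonal blocks. Each diagonal block has the form $\pm(S-I)$ with $\|S\|\le1$ and $S^T=0$, so it has an integral inverse of norm at most $T$. Write $U=\Delta+\Theta$, where $\Delta$ is the block diagonal part. Then $U^{-1}=\sum_{i<h}(-\Delta^{-1}\Theta)^i\Delta^{-1}$ is integral, of norm at most $h(\kappa T)^h$. Now write
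\[
\partial_{j+1}=\begin{pmatrix}U&A_{12}\\ A_{21}&A_{22}\end{pmatrix},\qquad A=A_{22}-A_{21}U^{-1}A_{12}.
\]
Row and column operations give $\coker\partial_{j+1}\cong\coker A$ and $\rk A=\rk\partial_{j+1}-u_j$. Also $\|A\|\le\kappa+\kappa^2h(\kappa T)^h$.

In particular $\rk\partial_{i+1}\ge u_i$ for every $i$. Since $\partial^2=0$, counting the $i$-cells gives
\[
\rk\partial_{i+1}+\rk\partial_i\le u_i+u_{i-1}+p_id+\mu .
\]
Taking $i=j$ and $i=j+1$, we find that $\rk A\le\mu+d\min(p_j,p_{j+1})=\mu$. Now apply \eqref{gabber} to $A$.
\end{proof}

\subsection{From domination to volume}

The next lemma keeps count of the cells in a classical argument of Wall \cite{Wa}.

\begin{lemma}\label{l:wall}
Let $W$ be a $K(B,1)$ with $m$-skeleton $Y$, $m\ge1$. Let $Z$ be a finite connected complex with $r_j$ cells of dimension $j$. Suppose that the inclusion $Y\to W$ is homotopic to a composite $Y\xrightarrow{s}Z\xrightarrow{f}W$. Then $\vol_j(B)\le r_1+\dots+r_j$ for $1\le j\le m$.
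\end{lemma}

\begin{proof}
We may assume that $Z$ has one vertex, that the maps are cellular, and that the homotopy is based. Since $f_*$ is onto, $d(B)\le r_1$, which settles the case $m=1$.

Let $m\ge2$. Then $f_*s_*$ is the identity of $B=\pi_1Y$. So $\ker f_*$ is normally generated by the elements $x^{-1}s_*f_*(x)$, where $x$ runs over the $1$-cells of $Z$. Attach $2$-cells along these elements and extend $f$. Now $f_*$ and $s_*$ are inverse isomorphisms, and $Z$ has at most $r_1+r_2$ two-cells.

Suppose inductively that $2\le i<m$, that the universal cover $\widetilde Z$ is $(i-1)$-connected, and that $Z$ has at most $r_1+\dots+r_i$ cells of dimension $i$. Let $C=C_*(\widetilde Z)$. In degrees at most $m$, the map $sf$ induces a $\Z B$-chain map $e:C\to C$ that preserves the augmentation. By connectivity there are $\Z B$-maps $\eta:C_t\to C_{t+1}$, for $t<i$, with $1-e=\partial\eta+\eta\partial$ in degrees below $i$. Therefore
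\[
\pi=1-e-\eta\partial:C_i\to C_i
\]
takes values in the cycles. If $z$ is an $i$-cycle, then $f(z)$ bounds in $\widetilde Y$ because $i<m$. Hence $e(z)$ is a boundary, and $\pi(z)$ is homologous to $z$.

It follows that $\pi_i(Z)=H_i(\widetilde Z)$ is a quotient of the $\Z B$-module $C_i$. We kill it by attaching at most $r_1+\dots+r_i$ cells of dimension $i+1$, and $f$ extends since $W$ is aspherical. This completes the induction. Once $\widetilde Z$ is $(m-1)$-connected, we obtain a $K(B,1)$ by adding cells of dimension greater than $m$.
\end{proof}

\section{Round classifying spaces}\label{s:class}

\begin{definition}
A group $H$ is \emph{$k$-round} if it has a classifying space that is a round complex, possibly infinite, in which every core has infinite order in $H$ and every plain cell has dimension at least $k$.
\end{definition}

Every group is $k$-round for $k\le0$, and $\Z$ is $k$-round for all $k$. The following is a form of Geoghegan's rebuilding lemma \cite[\S6.1]{Ge}.

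\begin{lemma}\label{l:borel}
Let $\Omega$ be a contractible $H$-CW complex in which, for each $p$, the stabiliser of every $p$-cell is $(k-p)$-round. Then $H$ is $k$-round.
\end{lemma}

\begin{proof}
The Borel construction $W=(EH\times\Omega)/H$ is a $K(H,1)$. Well-order the orbits of cells of $\Omega$ so that dimension does not decrease. This filters $W$ by subcomplexes $W_\alpha$. The term $W_{\alpha+1}$ is obtained by attaching $A\times D^p$ along a map $f:A\times\partial D^p\to W_\alpha$, where $A$ is a classifying space for the stabiliser of a $p$-cell.

We construct round complexes $Z_\alpha$ and compatible homotopy equivalences $\phi_\alpha:Z_\alpha\to W_\alpha$. At a successor step, take a homotopy equivalence $\psi:A'\to A$, where $A'$ is a round complex showing that the stabiliser is $(k-p)$-round. Choose a cellular map $g:A'\times\partial D^p\to Z_\alpha$ with $\phi_\alpha g\simeq f(\psi\times1)$, and put
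\[
Z_{\alpha+1}=Z_\alpha\cup_g(A'\times D^p).
\]
Extend $\phi_\alpha$ by using the homotopy on a collar of $A'\times\partial D^p$ and $\psi$ on the rest. By the gluing lemma the result is a homotopy equivalence. At limit ordinals take unions and apply Whitehead's theorem.

The new pieces of $Z_{\alpha+1}$ are the products of the pieces of $A'$ with $D^p$. The plain ones have dimension at least $k$, and the cores of the round ones represent conjugates of elements of infinite order in the stabiliser.
\end{proof}

The next proof is a higher-dimensional relative of Gaboriau's calculation of the cost of a direct product \cite{Ga}.

\begin{prop}\label{p:comm}
If $G$ has pairwise commuting normal subgroups $N_1,\dots,N_k$, each containing an element of infinite order, then $G$ is $k$-round.
\end{prop}

\begin{proof}
A group $L$ with an infinite cyclic central subgroup $C$ is $k$-round for all $k$: apply Lemma \ref{l:borel} to the universal cover of a $K(L/C,1)$.

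We induct on $k$, the case $k=0$ being trivial. The group $H=N_1\cdots N_{k-1}$ is $(k-1)$-round by induction. Choose $z\in N_k$ of infinite order. Then $z$ is central in $L=H\langle z\rangle$, so $L$ is $k$-round. The quotient $G/H$ acts on the discrete set $G/L$. Attach free $G/H$-orbits of cells of positive dimension to this set so as to make it contractible. In the resulting $G$-complex the vertex stabilisers are conjugates of $L$, and all other stabilisers equal $H$. Lemma \ref{l:borel} applies.
\end{proof}

For products of limit groups we can also exclude plain cells above dimension $k$.

\begin{prop}\label{p:limit}
Let $\G=\G_0\times\dots\times\G_k$ be as in Theorem \ref{t:struct}. Then $\G$ has a finite round classifying space whose cores have infinite order and whose plain cells all have dimension $k$. The number of plain cells is $(-1)^k\chi(\G)$.
\end{prop}

\begin{proof}
For any finite complex $X$, the product $S^1\times X$ is a round complex with no plain cells. This deals with the case $\G_0\ne1$.

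Consider the class consisting of the trivial group and all groups that have a finite round classifying space with cores of infinite order and with plain cells only in dimension $1$. It contains the free abelian groups of finite rank. An amalgam or HNN extension of non-trivial members, over $1$ or $\Z$, has a classifying space obtained from the vertex spaces by attaching a plain $1$-cell or a round cell of index $1$, respectively. The vertex groups inject, so all cores have infinite order. Trivial vertex groups produce nothing new. By Theorem \ref{t:hier}, the class contains all limit groups.

In a product of finite round complexes, order the products of pieces lexicographically. A product of plain cells is a plain cell. The product of a round cell and a plain cell is a round cell. The product of two round cells splits into two round cells, on dividing the second circle into two cells. The cores are conjugate to cores of the factors. So the product of the spaces for $\G_1,\dots,\G_k$ is as required. Finally, round cells contribute $0$ to the Euler characteristic.
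\end{proof}

\section{The proof of Theorem \ref{C}}\label{s:C}

Let $N_1,\dots,N_k$ be the given normal subgroups and put $d_n=[G:B_n]$. Fix a $K(G,1)$, denoted $W$, whose $m$-skeleton $Y$ is a finite simplicial complex. Let $Y_n\subset W_n$ be the covers corresponding to $B_n$.

\begin{prop}\label{p:dom}
There is a constant $c$ with the following property. For each integer $T\ge2$ and all sufficiently large $n$, the inclusion $Y_n\to W_n$ factors up to homotopy through a finite connected complex $Z_n$ that, for every $j<k$, has at most $cd_n/T$ cells of dimension $j$ and satisfies
\[
\log|\tors H_j(Z_n)|\le cd_n(\log T)/T .
\]
\end{prop}

\subsection{Proposition \ref{p:dom} implies Theorem \ref{C}}

The case $j=0$ holds because $d_n\to\infty$. For $1\le j\le\min(m,k-1)$, Lemma \ref{l:wall} gives $\vol_j(B_n)\le jcd_n/T$ for large $n$. For $j\le m-1$ the map $H_j(Y_n)\to H_j(B_n)$ is an isomorphism, so $H_j(B_n)$ embeds in $H_j(Z_n)$. Divide by $d_n$, let $n\to\infty$, and then let $T\to\infty$. \qed

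\smallskip
We prove the proposition in two cases.

\subsection{No $N_i$ has finite exponent}

Let $\widehat G$ be the ultrapower of $G$ with respect to a non-principal ultrafilter on $\mathbb N$. The ultrapowers of the $N_i$ are commuting normal subgroups of $\widehat G$. Each contains an element of infinite order, represented by a sequence whose $t$-th term has order greater than $t$. By Proposition \ref{p:comm}, $\widehat G$ is $k$-round.

Let $\iota:\pi_1Y\to G$ be the natural surjection. Realise its composite with the diagonal map $G\to\widehat G$ by a map from $Y$ to the round classifying space. The image lies in a finite connected round subcomplex $Z$, which has no plain cells of dimension less than $k$. Thus we have $s:Y\to Z$ and $\widehat\theta:\pi_1Z\to\widehat G$ with $\widehat\theta s_*=\iota$. If $z_1,\dots,z_h\in\pi_1Z$ represent the cores, then each $\widehat\theta(z_a)$ has infinite order.

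Now fix $T$. Represent the images under $\widehat\theta$ of a finite generating set of $\pi_1Z$ by sequences in $G$. Each of the following finitely many conditions holds in almost every coordinate:
\begin{itemize}
\item the defining relations of $\pi_1Z$;
\item the equations $\widehat\theta s_*(y)=\iota(y)$, for $y$ in a finite generating set of $\pi_1Y$;
\item the inequations $\widehat\theta(z_a)^t\neq1$, for $1\le a\le h$ and $1\le t\le T$.
\end{itemize}
A coordinate where all of them hold gives a homomorphism $\theta:\pi_1Z\to G$ such that $\theta s_*=\iota$ and every $\theta(z_a)$ has order greater than $T$. Although $\theta$ depends on $T$, the complex $Z$ does not.

Realise $\theta$ by $f:Z\to W$. As $W$ is aspherical, $fs$ is homotopic to the inclusion. Let $Z_n'\to Z$ be the pull-back of $W_n\to W$. It is connected because $\theta$ is onto, and lifting the homotopy shows that $Y_n\to W_n$ factors through $Z'_n$ up to homotopy. The circles above the cores correspond to the cycles of the $\theta(z_a)$ on $B_n\backslash G$. By Lemma \ref{l:farber}(1) there are at most $hd_n/T+o(d_n)$ of them. Proposition \ref{p:cover} now supplies $Z_n\simeq Z_n'$ with both of the required bounds.

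\subsection{Some $N_i$ has finite exponent}

Call this subgroup $N$. Since $G$ has a Farber sequence, it is residually finite. By Zelmanov's solution of the restricted Burnside problem \cite{Ze}, a residually finite group of finite exponent is locally finite. So $N$ is infinite and locally finite.

Let $\widetilde Y$ be the preimage of $Y$ in the universal cover $\widetilde W$. It is a locally finite complex, and $G$ permutes its simplices freely. Fix $T$. To each simplex $\sigma$ assign a finite subgroup $C_\sigma<N$ of order at least $T$, in such a way that
\[
C_{g\sigma}=gC_\sigma g^{-1},\qquad C_\tau\subseteq C_\sigma\ \text{ if }\sigma\subset\tau .
\]
This can be done one orbit at a time, in order of decreasing dimension, because finitely many finite subgroups of $N$ generate a finite subgroup.

Given $n$, call $\sigma$ \emph{good} if $B_n\cap C_\sigma=1$. By the Farber condition, only $o(d_n)$ of the $B_n$-orbits of simplices are not good. Let $\phi(\sigma)$ be the set $C_\sigma\sigma$ if $\sigma$ is good, and the set $\{\sigma\}$ otherwise. The map $\phi$ is $B_n$-equivariant and $B_n$ acts freely on its image.

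Let $\widetilde Z_n$ be the $\Delta$-complex whose simplices are the tuples $(\phi(\sigma_0),\dots,\phi(\sigma_j))$ arising from flags $\sigma_0\subsetneq\dots\subsetneq\sigma_j$. Then $\phi$ maps the barycentric subdivision of $\widetilde Y$ equivariantly onto $\widetilde Z_n$. Since the action on $\widetilde Z_n$ is free, there is a $B_n$-map $\widetilde Z_n\to\widetilde W$. The composite is equivariantly homotopic to the inclusion, as $\widetilde W$ is contractible. So $Y_n\to W_n$ factors up to homotopy through $Z_n=B_n\backslash\widetilde Z_n$.

There are $c_0d_n$ orbits of flags under $B_n$, where $c_0$ depends only on $Y$. All but $o(d_n)$ of them consist of good simplices. The translates of such a flag by $C_{\sigma_j}$ lie in distinct $B_n$-orbits and have the same image under $\phi$. Hence $Z_n$ has at most $c_0d_n/T+o(d_n)$ simplices. In a $\Delta$-complex $\|\partial_{j+1}\|\le j+2$, so \eqref{gabber} gives the bound on torsion. This proves Proposition \ref{p:dom}. \qed

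\section{The proof of Theorem \ref{D}}\label{s:D}

There are three steps. We first recover $H_j(B)$, for $j\le m$, from a finite diagram of quotients of $B$. We then compare these quotients with the images of $B$ in the groups $G/N^J$, from which they differ by finite kernels. Finally we use the finiteness properties of the $G/N^J$.

Throughout this section, $c$ denotes constants independent of $B$. Put
\[
B_i=B\cap N_i,\qquad B^J=\prod_{i\notin J}B_i,\qquad M_J=[N^J:B\cap N^J].
\]
The image $\widehat B_J$ of $B$ in $G/N^J$ has index $[G:B]/M_J$. Write
\[
\varepsilon=[G:B](1+\log M)^{2m+1}/M .
\]
The function $(1+\log x)^{2m+1}/x$ is positive and continuous on $[1,\infty)$ and is eventually decreasing. Hence
\begin{equation}\label{eps}
[G:B](1+\log M_J)^{2m+1}/M_J\le c\varepsilon\qquad\text{for }|J|\le m.
\end{equation}

Let $R(H)$ be the normalised bar resolution of a group $H$, and let $C(H)=R(H)_H$ be its complex of coinvariants. Both are functorial in $H$.

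\subsection{A diagram of quotients}

A \emph{diagram} $D$ consists of chain complexes $D_J$, for $|J|\le m$, with compatible maps $D_J\to D_{J'}$ for $J\supseteq J'$. Its homotopy limit $L(D)$ is the total complex with
\[
L(D)_t=\bigoplus_{s=0}^m\ \bigoplus_{J_0\supsetneq\dots\supsetneq J_s}(D_{J_s})_{t+s}.
\]
The differential combines those of the $D_J$ with the simplicial coboundary, in which the term omitting the last set of a chain uses the structure map of $D$. Filtering by $s$ gives a finite filtration, split in each degree, whose quotients are finite sums of shifted copies of the $D_J$. In particular $L$ preserves quasi-isomorphisms. Compatible maps from a complex to the $D_J$ induce a map to $L(D)$.

\begin{lemma}\label{l:holim}
Let $D_J=C(B/B^J)$. Then $H_j(B)\to H_j(L(D))$ is an isomorphism for $j\le m$.
\end{lemma}

\begin{proof}
Let $A=B_1\times\dots\times B_k$, which is normal in $B$, and let $T_J=R(B/B^J)_A$. The mapping cone $E$ of $R(B)_A\to L(T)$ is a bounded-below complex of free $\Z[B/A]$-modules. Its coinvariants form the cone of $C(B)\to L(D)$. It is enough to show that $E$ is acyclic in degrees at most $m+1$. For then $E$ is split exact in this range, and so are its coinvariants.

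To check this we may forget the action. The image of $A$ in $B/B^J$ is $\prod_{i\in J}B_i$. Inclusion and the Alexander--Whitney map therefore give quasi-isomorphisms
\[
T_J\longleftarrow C\Big(\prod_{i\in J}B_i\Big)\longrightarrow\bigotimes_{i\in J}C(B_i),
\]
natural in $J\subseteq\{1,\dots,k\}$. Write $C(B_i)=\Z\oplus\overline C_i$, with $\overline C_i$ in degrees at least $1$, and put $\overline C_I=\bigotimes_{i\in I}\overline C_i$. The right-hand diagram is the direct sum, over $I\subseteq\{1,\dots,k\}$, of the diagrams that equal $\overline C_I$ at $J\supseteq I$ and $0$ elsewhere.

If $|I|\le m$, the homotopy limit of this summand is the tensor product of $\overline C_I$ with the cochain complex of the poset $\{J\supseteq I:|J|\le m\}$. This poset has a least element, so it is contractible. The natural map from $\overline C_I$ is thus a quasi-isomorphism, and its cone is acyclic.

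If $|I|>m$, the homotopy limit is zero. The cone is then $\overline C_I$ shifted up by one, which lies in degrees at least $m+2$.
\end{proof}

\subsection{The finite kernels}

\begin{lemma}\label{l:finite}
For a finite group $\Phi$ and $q\ge1$, we have $\log_2|H_q(\Phi)|\le(\log_2|\Phi|)^{q+1}$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow subgroup of order $p^a$. Apply the Lyndon--Hochschild--Serre (LHS) spectral sequence repeatedly to central subgroups of order $p$. This bounds $\dim H_q(P,\mathbb F_p)$ by the number of monomials of degree $q$ in $a$ variables, hence by $a^q$. So $H_q(P)$ needs at most $a^q$ generators, and it is killed by $|P|$. Therefore $\log_2|H_q(P)|\le(\log_2|\Phi|)^q\log_2|P|$. The $p$-part of $H_q(\Phi)$ is a quotient of $H_q(P)$, and we sum over $p$.
\end{proof}

Let $\widehat D_J=R(G/N^J)_B$, a complex that computes $H_*(\widehat B_J)$. The homomorphisms $B/B^J\to G/N^J$ induce a map of diagrams $D\to\widehat D$.

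\begin{lemma}\label{l:kernel}
For $j\le m$, the kernel of $H_j(L(D))\to H_j(L(\widehat D))$ is finite, of order at most $e^{c\varepsilon}$.
\end{lemma}

\begin{proof}
Fix $J$ with $|J|\le m$. The kernel of $B/B^J\to\widehat B_J$ is $\Phi=(B\cap N^J)/B^J$, and
\[
|\Phi|\le\prod_{i\notin J}[N_i:B_i]\le M_J^k.
\]
Consider the LHS spectral sequence $E^2_{p,q}=H_p(\widehat B_J,H_q(\Phi))$. A fixed free resolution of finite type for $G/N^J$ restricts to one for $\widehat B_J$ whose ranks, in degrees at most $2m$, are at most $c[G:B]/M_J$. Lemma \ref{l:finite} and \eqref{eps} then give
\[
\log|E^2_{p,q}|\le c\varepsilon\qquad\text{for } q\ge1,\ p+q\le2m .
\]
Now consider $H_*(B/B^J)\to H_*(\widehat B_J)$. Its kernel in degree $t$ and its cokernel in degree $t+1$ are each filtered by subquotients of the $E^2_{p,q}$ with $q\ge1$ and $p+q=t$. So the cone $\Delta_J$ of $D_J\to\widehat D_J$ satisfies $\log|H_{t+1}(\Delta_J)|\le c\varepsilon$ for $t\le2m$.

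The kernel in the statement is a quotient of $H_{j+1}(L(\Delta))$. By the filtration of $L$, the order of this group is at most the product of the orders $|H_{j+1+s}(\Delta_{J_s})|$ over all chains $J_0\supsetneq\dots\supsetneq J_s$. Since $j+s\le2m$, the lemma follows.
\end{proof}

\subsection{A complex of finite type}

\begin{lemma}\label{l:target}
For $j\le m$, the group $H_j(L(\widehat D))$ is generated by at most $c\varepsilon$ elements, and its torsion subgroup has order at most $e^{c\varepsilon}$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the homotopy limit of the diagram $J\mapsto R(G/N^J)$. This complex of $\Z G$-modules does not depend on $B$, and $L(\widehat D)=\mathcal L_B$.

For $|J|\le m$, the complex $R(G/N^J)$ is chain homotopy equivalent, over $\Z G$, to a complex of finitely generated free $\Z[G/N^J]$-modules. The filtration of $\mathcal L$ is split in each degree, so it presents $\mathcal L$ as an iterated mapping cone of shifts of the $R(G/N^J)$. Replacing the terms of a mapping cone by homotopy equivalent complexes preserves its homotopy type. Hence $\mathcal L$ is homotopy equivalent over $\Z G$ to a complex $\mathcal L'$ in which each term is a finite sum of modules $\Z[G/N^J]$ with $|J|\le m$.

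The $B$-coinvariants of $\Z[G/N^J]$ are free abelian, with a basis of $[G:B]/M_J$ cosets. So $\mathcal L'_B$ has rank at most $c\varepsilon$ in degree $j$. The differential $\partial_{j+1}$ of $\mathcal L'$ is determined by its values on finitely many basis elements, so its columns have bounded $\ell^1$-norm. Passing to coinvariants does not increase these norms. Now apply \eqref{gabber}.
\end{proof}

By Lemmas \ref{l:holim} and \ref{l:kernel}, the group $H_j(B)$ has a finite subgroup of order at most $e^{c\varepsilon}$ with quotient contained in $H_j(L(\widehat D))$. A group of order $r$ is generated by at most $\log_2r$ elements. Lemma \ref{l:target} therefore completes the proof of Theorem \ref{D}. \qed

\section{Proof of Theorem \ref{A} and Corollary \ref{B}}

Embed $G$ in $\G$ as in Theorem \ref{t:struct}. We treat the two cases of Lemma \ref{l:dich} in turn.

\smallskip\noindent{\bf Case (a).}
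By Lemma \ref{l:farber}(3), $(B_n)$ is a Farber sequence in $\G$. Let $Z$ be the classifying space of Proposition \ref{p:limit}. Its cores have infinite order, so by Lemma \ref{l:farber}(1) the cover corresponding to $B_n$ has $o([G:B_n])$ circles above them. Note that $\chi(\G)[\G:B_n]=\chi(G)[G:B_n]$. Proposition \ref{p:cover}(1) therefore gives finite complexes $K(B_n,1)$, with $r_j(n)$ cells of dimension $j$, such that
\begin{equation}\label{cells}
r_j(n)/[G:B_n]\to\lambda_j(G)\qquad\text{for all }j.
\end{equation}
At most one $\lambda_j(G)$ is non-zero, so parts (1) and (2) follow from
\[
\max\{0,\,r_j(n)-r_{j-1}(n)-r_{j+1}(n)\}\le\dim H_j(B_n,K)\le\vol_j(B_n)\le r_j(n).
\]
Plain cells occur in only one dimension, so Proposition \ref{p:cover}(2) applies for every $j$. It bounds the upper limit in part (3) by a constant multiple of $(\log T)/T$, for every $T\ge 2$. Thus the limit is $0$.

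\smallskip\noindent{\bf Case (b).}
The group $G$ is of type $\F_m$, the subgroups $N_1,\dots,N_k$ are infinite, normal and pairwise commuting, and $k>m$. Theorem \ref{C} gives (1), and (2) follows.

For (3), let $m\ge2$ and $|J|\le m$. By Theorem \ref{t:struct}(2), the group $G/N^J$ maps onto a subgroup of finite index in $\prod_{i\in J}\G_i$. The kernel lies in $\G_0\times\prod_{i\notin J}\G_i/N_i$, which is finitely generated and virtually nilpotent by Theorem \ref{t:struct}(1). Both kernel and image are of type $\FP_\infty$, hence so is $G/N^J$. Theorem \ref{D} applies, and $M\to\infty$ along $(B_n)$ by Lemma \ref{l:farber}(2). This proves Theorem \ref{A}. \qed

\begin{proof}[Proof of Corollary \ref{B}]
Take $m=2$. Computing the Euler characteristic of a presentation complex gives
\[
\deff(B_n)\ge\dim H_2(B_n,\Q)-\dim H_1(B_n,\Q).
\]
In case (a) we also have $\deff(B_n)\le r_2(n)-r_1(n)+r_0(n)-1$, and in case (b) we have $\deff(B_n)\le\vol_2(B_n)$. By Theorem \ref{A} and \eqref{cells}, $\deff(B_n)/[G:B_n]$ tends to $\lambda_2(G)-\lambda_1(G)$. By Lemma \ref{l:dich}, this is the stated value.
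\end{proof}

\section{Torsion growth without finite presentability}

We prove Theorem \ref{E}. The plan is to place large torsion in the coinvariants of a module, transfer it to the second homology of subgroups of a finitely presented group, and then transfer it to the first homology of subgroups of a fibre product. The last step uses the description of the homology of fibre products given by Bridson and Miller \cite{BM}.

We need three published facts.
\begin{itemize}
\item Finitely generated subgroups of free groups are closed in the profinite topology \cite{Ha}.
\item Every finitely generated, recursively presented group embeds in a finitely presented group \cite{Hi}.
\item There is a finitely presented acyclic group $U$ that has no non-trivial finite quotients and contains a copy of every finitely presented group \cite[Theorem A]{Br}.
\end{itemize}

\subsection{A module}

Let $\Lambda=\Lambda_0$ be free on $x,y$. We define elements $g_n$ and finite-index normal subgroups $\Lambda_n$ recursively. Given $\Lambda_{n-1}$, put
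\[
g_n=y^nx^{[\Lambda:\Lambda_{n-1}]}y^{-n}\in\Lambda_{n-1}.
\]
The elements $y^ixy^{-i}$ freely generate a free group, so $g_n$ is not in $S_{n-1}=\langle g_1,\dots,g_{n-1}\rangle$. Hence there is a finite-index normal subgroup $\Lambda_n\subseteq\Lambda_{n-1}$ of $\Lambda$ such that $g_n\notin S_{n-1}\Lambda_n$ and $\Lambda_n$ lies in every subgroup of index at most $n$. These conditions are decidable. We take the first such $\Lambda_n$ in an enumeration of the finite quotients of $\Lambda$, so that the sequence is computable.

Let $a_n=2^{[\Lambda:\Lambda_n]^3}$, and let $V$ be the quotient of $\Z\Lambda$ by the left ideal generated by all the elements $a_n(g_n-1)$. The natural map
\[
\Z\Lambda\to(\Z/a_n)[\Lambda/S_{n-1}\Lambda_n]
\]
kills $g_i-1$ for $i\ne n$ and sends $g_n-1$ to an element of order $a_n$. Since $\Lambda_n$ acts trivially on the target, the map factors through $V_{\Lambda_n}$. So the class of $g_n-1$ in $V_{\Lambda_n}$ has order exactly $a_n$.

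\subsection{A finitely presented group}

The group $P=V\rtimes\Lambda$ is finitely generated and recursively presented, so it embeds in $U$. Together with the projection $P\to\Lambda$, this embeds $P$ in $U\times\Lambda$. The double
\[
Q=(U\times\Lambda)*_P(U\times\Lambda)
\]
is finitely presented and maps onto $\Lambda$. Let $Q_n$ be the preimage of $\Lambda_n$. Every finite quotient of $Q$ kills both copies of $U$, and so factors through $\Lambda$. Hence every finite-index subgroup of $Q$ contains $Q_n$ for all large $n$.

Since $P$ maps onto $\Lambda$, the quotient of the Bass--Serre tree by $Q_n$ is a single edge, and
\[
Q_n=(U\times\Lambda_n)*_{V\rtimes\Lambda_n}(U\times\Lambda_n).
\]
We have $H_2(U\times\Lambda_n)=0$, $H_1(U\times\Lambda_n)=H_1(\Lambda_n)$ and $H_1(V\rtimes\Lambda_n)=V_{\Lambda_n}\oplus H_1(\Lambda_n)$. The Mayer--Vietoris sequence therefore gives $H_2(Q_n)\cong V_{\Lambda_n}$.

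\subsection{The fibre product}

Let $q:F\to Q$ be a surjection from a finitely generated free group, and put
\[
G=\{(f,f')\in F\times F: q(f)=q(f')\}.
\]
This group is generated by the diagonal and the elements $(r,1)$, where $r$ runs over a finite set of relators for $Q$. So it is finitely generated.

Take an exhausting normal chain $(E_t)$ in $F$. Choose an increasing sequence $n(t)$ with $Q_{n(t)}\subseteq q(E_t)$ and $[\Lambda:\Lambda_{n(t)}]\ge t[F:E_t]^2$. Define
\[
F_t=E_t\cap q^{-1}(Q_{n(t)}),\qquad B_t=G\cap(F_t\times F_t).
\]
Then $q(F_t)=Q_{n(t)}$, the $B_t$ form an exhausting normal chain in $G$, and
\[
[G:B_t]\le[F:E_t]^2[\Lambda:\Lambda_{n(t)}]^2\le[\Lambda:\Lambda_{n(t)}]^3/t .
\]
Put $R_t=F_t\cap\ker q$. Then $B_t\cong R_t\rtimes F_t$, so $R_t/[R_t,F_t]$ is a direct summand of $H_1(B_t)$. By Hopf's formula this summand contains $H_2(Q_{n(t)})$, and hence an element of order $a_{n(t)}$. Therefore
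\[
\frac{\log|\tors H_1(B_t)|}{[G:B_t]}\ge t\log2,
\]
which proves Theorem \ref{E}. \qed

\end{document}
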